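\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf Algebraic independence of sums over primes\\
in the poor man's ad\`ele ring}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Little is known about algebraic independence in the ring $\A$ of
integers modulo infinitely large primes, and Matsusaka and Seki have
raised this problem for elements of arithmetic origin. We solve it
for all sums, simple or multiple, of polynomial expressions in
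consecutive primes: the only relations are the formal ones. In
particular, the prime counting function, the power sums of the primes
up to $p$, the moments of order at least two of the gaps between
these primes, and the primes neighbouring $p$ are algebraically
independent in $\A$. We also show that a polynomial congruence modulo
$p$ among the counting functions of arbitrary sets of primes is almost
always an equality. The proofs are unconditional. They rest on the
Chinese remainder theorem for coprime polynomials, an upper bound
sieve, and difference algebra.

\section{Introduction}

Let $p_1=2,\ p_2=3,\dots$ be the primes, and put $p_k=0$ for
$k\leq0$. The poor man's ad\`ele ring is the $\Q$-algebra
\[
\A=\Big(\prod_p\Z/p\Z\Big)\Big/\Big(\bigoplus_p\Z/p\Z\Big).
\]
A sequence $u(n)$ of rational numbers with bounded denominators
defines the element $\cl{u(n)}=(u(n)\bmod p_n)_n$ of $\A$. For a
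function of $p=p_n$, such as the prime counting function, we also
write $\cl{\pi(p)}$. Elements of $\A$ are \emph{algebraically
independent} if no non-zero polynomial over $\Q$ vanishes at them.
For one element this is the naive transcendence of \cite{MS}.
The words ``almost all $n$'' mean all $n$ outside a set of natural
density zero, and ``almost all $p$'' means $p=p_n$ for almost all $n$.

The ring $\A$ appears in the work of Kontsevich \cite{Kon}, and it
contains the finite multiple zeta values of Kaneko and Zagier (see
\cite{Kaneko}). Even the non-vanishing of a given element can be hard
to prove, as the recent work of Bachmann \cite{Bachmann} on Wieferich
and Wolstenholme primes shows. Rosen \cite{Rosen} defined finite
algebraic numbers in $\A$. Anzawa and Funakura \cite{AF}, and then
Luca and Zudilin \cite{LZ1,LZ2}, obtained transcendence results for
$q$-Fibonacci numbers and for Frobenius traces of elliptic curves.
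In 2026, Matsusaka and Seki \cite{MS} gave further transcendental
elements, among them
\[
\cl{B_{(p+1)/2}},\qquad \cl{\lfloor\log p\rfloor},\qquad
\cl{\lfloor\sqrt p\rfloor},
\]
where $B_k$ is a Bernoulli number. They noted that
$\cl{\lfloor\log p\rfloor}$ and the element of Anzawa and Funakura
are algebraically independent, and they singled out as a difficult
problem the algebraic independence of elements defined more naturally
from arithmetic objects. For sums over the primes up to $p$, even the
simplest instance, the transcendence of $\cl{\pi(p)}$, was left open
there.

Consider the polynomial ring $R=\Q[x_j:j\in\Z]$, its subring
$R_\Z=\Z[x_j:j\in\Z]$, and the automorphism $\sigma$ given by
$\sigma x_j=x_{j+1}$. For $w\in R$, let $w(n)$ be the value of $w$ at
$x_j=p_{n+j}$, so that $(\sigma w)(n)=w(n+1)$. We say that $w$
\emph{telescopes} if $w=\sigma v-v$ for some $v\in R$. Polynomials are
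\emph{independent modulo telescoping} if no non-trivial rational
linear combination of them telescopes. This condition is easy to
test. Let $W$ consist of $1$ and of the monomials in $x_0,x_1,\dots$
that are divisible by $x_0$. Every monomial is a shift of exactly one
member of $W$, and therefore
\begin{equation}\label{eq:split}
R=\operatorname{span}_\Q W\oplus(\sigma-1)R.
\end{equation}

Our two main theorems solve the algebraic independence problem for
all sums with weights in $R_\Z$.

\begin{thm}\label{thm-a}
Let $w_1,\dots,w_r\in R_\Z$ and $S_j(n)=\sum_{1\leq k<n}w_j(k)$. The
elements
\[
\cl{S_1(n)},\ \dots,\ \cl{S_r(n)},\qquad \cl{p_{n+j}}\quad(j\in\Z,\ j\neq0)
\]
are algebraically independent if and only if $w_1,\dots,w_r$ are
independent modulo telescoping. In that case, every non-zero integer
polynomial in the numbers $S_1(n),\dots,S_r(n)$ and $p_{n+j}$
$(j\neq0)$ is non-zero modulo $p_n$ for almost all $n$.
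\end{thm}

\begin{thm}\label{thm-b}
Let $w_1,\dots,w_r\in R_\Z$ be independent modulo telescoping. For a
word $\mathbf j=j_1\cdots j_d$ in the letters $1,\dots,r$, put
\[
Z_{\mathbf j}(n)=\sum_{1\leq k_1<\dots<k_d<n}w_{j_1}(k_1)\cdots w_{j_d}(k_d),
\qquad Z_\emptyset(n)=1.
\]
Let $c_{\mathbf j}\in R_\Z$ be finitely many polynomials, not all
divisible by $x_0$. Then, for almost all $n$,
\[
\sum_{\mathbf j}c_{\mathbf j}(n)Z_{\mathbf j}(n)\not\equiv0\pmod{p_n}.
\]
\end{thm}

The weights $x_0^a$ $(a\geq0)$ and $(x_1-x_0)^b$ $(b\geq2)$ are
independent modulo telescoping. Indeed, under the projection onto the
first summand of \eqref{eq:split}, the monomial $x_0x_1^{b-1}$ occurs
in the image of $(x_1-x_0)^b$ and in no other image. Thus Theorem
\ref{thm-a} has the following consequence.

\begin{cor}\label{cor-a}
The elements
\[
\cl{\pi(p_n)},\qquad
\Big\langle\sum_{k\leq n}p_k^a\Big\rangle,\qquad
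\Big\langle\sum_{k<n}(p_{k+1}-p_k)^b\Big\rangle,\qquad
\cl{p_{n+j}},
\]
where $a\geq1$, $b\geq2$ and $j\neq0$, are algebraically independent
in $\A$.
\end{cor}

No asymptotic formula is known for the sums of the third kind, and the
proof uses no asymptotic formula for any of the sums. With the weights
$x_0^a$, Theorem \ref{thm-b} gives the next statement, in which the
$\ell_i$ run over primes.

\begin{cor}\label{cor-b}
The elements
\[
\Big\langle\sum_{\ell_1<\dots<\ell_d<p}\ell_1^{a_1}\cdots\ell_d^{a_d}\Big\rangle
\qquad(d\geq0,\ a_1,\dots,a_d\geq0)
\]
are linearly independent over $\Q$. Hence every polynomial relation
among them follows from the harmonic product of multiple sums.
\end{cor}

Taking the weights from $W$ leads to a dichotomy. Let $\cS$ be the
smallest $\Q$-algebra of sequences that contains all the sequences
$p_{n+j}$ and is closed under the summation
$u(n)\mapsto\sum_{1\leq k<n}u(k)$.

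\begin{cor}\label{cor-c}
Let $u\in\cS$. Either $u(n)=p_nv(n)$ for some $v\in\cS$, or
$u(n)\not\equiv0\pmod{p_n}$ for almost all $n$. In particular, the
kernel of $\cS\to\A$ is generated by the sequence $p_n$, and the image
is an integral domain.
\end{cor}

In these results ``almost all'' cannot be replaced by ``all large''.
By Zhang's theorem \cite{Zhang}, there is an integer $c$ such that
$p_{n+1}\equiv c\pmod{p_n}$ for infinitely many $n$. The method needs
sequences of polynomial growth that are described locally by
polynomials in the prime gaps. It does not apply to Frobenius traces
or to finite zeta values, for which the algebraic independence problem
is not addressed here.

Several ideas in the proofs have earlier sources. We regard prime gaps
as free parameters, so that nearby primes become coprime polynomials
and congruences modulo them can be combined. Parameters and the
Chinese remainder theorem are used together in the study of
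$q$-congruences; see Guo and Zudilin \cite{GZ} and Guo \cite{Guo}.
Forcing an integer combination of nearby values to vanish is the
principle of the divided difference method (see \cite{FT}).
Schlage-Puchta \cite{SP} combined differencing with the non-vanishing
of polynomials in prime gaps to prove the irrationality of real
series. The link between telescoping and the independence of sums in
difference fields is due to Karr \cite{Karr} and Schneider
\cite{Schneider}.

Section 2 treats triangular systems of recurrences and deduces
Theorems \ref{thm-a} and \ref{thm-b} and Corollary \ref{cor-c}.
Section 3 contains two theorems on arbitrary sets of primes.

\section{Proof of Theorems \ref{thm-a} and \ref{thm-b}}

We begin with three lemmas. Throughout, we use the variables
\[
X=x_0,\qquad h_j=x_j-x_0\quad(j\in\Z).
\]
Thus $h_0=0$, and $R_\Z=B[X]$ with $B=\Z[h_j:j\neq0]$. The second part
of the first lemma is essentially contained in \cite{SP}; we include a
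proof.

\begin{lem}\label{lem-sieve}
{\rm(i)} For each $j$, we have $|p_{n+j}-p_n|\leq(\log n)^2$ for
almost all $n$.

{\rm(ii)} If $g\in R$ is non-zero, then $g(n)\neq0$ for almost all $n$.
\end{lem}

\begin{proof}
Fix $m\geq1$, let $N$ be large, and put $H=\log N\log\log N$. Since
\[
\sum_{n\leq2N}(p_{n+m}-p_n)\leq mp_{2N+m}\ll N\log N,
\]
all but $o(N)$ of the integers $n\in(N,2N]$ satisfy
\begin{equation}\label{eq:gaps}
p_{n+m}-p_n\leq H.
\end{equation}
This proves (i), the case $j<0$ following by a shift.

For (ii), after shifting and scaling we may assume that
$g\in\Z[x_0,\dots,x_m]$. Let $g^*(h_1,\dots,h_m)\neq0$ be the leading
coefficient of $g$ as a polynomial in $X$. Suppose that $n\in(N,2N]$
satisfies \eqref{eq:gaps} and $g(n)=0$. The coefficients of $g$ take
integer values of size $H^{O(1)}$, while $p_n>N$. Hence $g^*(n)=0$.

The polynomial $g^*$ has $O(H^{m-1})$ integer zeros
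$0<\eta_1<\dots<\eta_m\leq H$. Fix one of them, and put $\eta_0=0$
and $\Delta=\prod_{i<j}(\eta_j-\eta_i)$. By the upper bound sieve
\cite[Theorem 5.7]{HR}, the number of $y\leq Y=p_{2N}$ for which
$y+\eta_0,\dots,y+\eta_m$ are all prime is
\[
\ll_m\Big(\frac{\Delta}{\varphi(\Delta)}\Big)^{m}\frac{Y}{(\log Y)^{m+1}}
\ll_m\frac{N(\log\log N)^m}{(\log N)^m}.
\]
Here we have bounded the singular series by
$(\Delta/\varphi(\Delta))^m$. Summing over the zeros gives
$O(N(\log\log N)^{2m-1}/\log N)=o(N)$ values of $n$.
\end{proof}

\begin{lem}\label{lem-pattern}
Let $A$ be a set of positive integers of positive upper density, and
let $m\geq1$. There are integers $0=i_1<\dots<i_m$ such that the set
of $n$ with $n+i_1,\dots,n+i_m\in A$ has positive upper density.
\end{lem}

\begin{proof}
Let $\delta$ be the upper density of $A$. Divide the positive integers
into consecutive blocks of a fixed length $L>m/\delta$. The blocks
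containing at least $m$ elements of $A$ have positive upper density,
since otherwise $\delta\leq m/L$. The first $m$ elements of $A$ in such
a block can occupy only finitely many patterns of positions, so one
pattern occurs with positive upper density.
\end{proof}

Let $K$ be the field of fractions of $R$, and write
$T_i=1+\sigma+\dots+\sigma^{i-1}$.

\begin{lem}\label{lem-const}
Let $i\geq1$ and $c\in K$.

{\rm(i)} If $\sigma^ic$ is a rational multiple of $c$, then $c\in\Q$.

{\rm(ii)} If $y\in R$ and $\sigma^ic-c+T_iy=0$, then $y$ telescopes.
\end{lem}

\begin{proof}
If $c\notin\Q$, let $j$ be the largest index such that $c$ depends on
$x_j$. Then $\sigma^ic$ depends on $x_{j+i}$, and $c$ does not. This
proves (i).

In (ii), the element $z=y+\sigma c-c$ satisfies $T_iz=0$. Applying
$\sigma-1$ gives $\sigma^iz=z$. So $z\in\Q$, and then $iz=T_iz=0$.
Thus $\sigma c=c-y$. It follows that $c$ and $\sigma c$ have the same
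reduced denominator, up to a rational factor. By (i) this denominator
is constant. Hence $c\in R$ and $y=\sigma(-c)-(-c)$.
\end{proof}

By a \emph{triangular system} we mean integer sequences
$z_0=1,z_1,\dots,z_s$, together with integer levels
$0=l_0<l_1\leq\dots\leq l_s$ and polynomials $w_{ab}\in R_\Z$, such
that
\begin{equation}\label{eq:system}
z_a(n+1)=z_a(n)+\sum_{b:\,l_b<l_a}w_{ab}(n)z_b(n)\qquad(n\geq1).
\end{equation}
The system is \emph{non-degenerate} if the following holds. Whenever
$d\geq1$ and $(\gamma_a)_{l_a=d}$ is a non-zero rational vector, there
is an index $b$ of level $d-1$ for which $\sum_{l_a=d}\gamma_aw_{ab}$
does not telescope.

Fix a triangular system. For $w\in R$ we have
$w(n)\ll p_n^{\deg w}$. So \eqref{eq:system} and induction on $a$
provide an integer $E\geq0$ such that
\begin{equation}\label{eq:growth}
|z_a(n)|\leq p_n^E\qquad\text{for all $a$ and all large $n$.}
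\end{equation}
Let $M$ be the $K$-vector space with basis $e_0,\dots,e_s$. Extend
$\sigma$ additively to $M$ by
\[
\sigma(ce_a)=\sigma(c)\Big(e_a+\sum_{l_b<l_a}w_{ab}e_b\Big).
\]
For $u=\sum c_ae_a\in M$, put $u(n)=\sum c_a(n)z_a(n)$. By Lemma
\ref{lem-sieve} this is defined for almost all $n$, and
\eqref{eq:system} gives $(\sigma u)(n)=u(n+1)$. We have
\begin{equation}\label{eq:power}
\sigma^ie_a=e_a+\sum_{l_b<l_a}w^{(i)}_{ab}e_b\qquad(i\geq0),
\end{equation}
where $w^{(0)}_{ab}=0$ and
\[
w^{(i+1)}_{ab}=w_{ab}+\sigma w^{(i)}_{ab}
+\sum_{l_b<l_c<l_a}\sigma\big(w^{(i)}_{ac}\big)w_{cb}.
\]
Let $\omega$ bound the degrees of the $w_{ab}$. Induction on $i$ shows
that $w^{(i)}_{ab}\in R_\Z$ and
\begin{equation}\label{eq:degree}
\deg w^{(i)}_{ab}\leq(l_a-l_b)\,\omega,\qquad
w^{(i)}_{ab}=T_iw_{ab}\quad\text{if }l_b=l_a-1.
\end{equation}
What matters below is that this degree bound does not depend on $i$.

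The following proposition turns several congruences into one equation.

\begin{prop}\label{prop-crt}
Let $u=\sum c_ae_a$, where the $c_a\in R_\Z$ are not all divisible by
$x_0$. There is an integer $m$ with the following property. For any
$0\leq i_1<\dots<i_m$, there is a non-zero $v\in M$ such that, for
almost all $n$, the congruences
\begin{equation}\label{eq:cluster}
u(n+i_t)\equiv0\pmod{p_{n+i_t}}\qquad(1\leq t\leq m)
\end{equation}
imply $v(n)=0$.
\end{prop}

\begin{proof}
Write $\sigma^iu=\sum_ac_{ia}e_a$. By \eqref{eq:power} and
\eqref{eq:degree}, the $c_{ia}$ lie in $B[X]$ and have degree at most
$D$ in $X$, where $D$ is independent of $i$ and $a$. Put
\[
m=(s+1)(D+E+1)+1.
\]
Division by the monic polynomial $x_i=X+h_i$ gives
\[
X^{E+1}c_{ia}=(X+h_i)q_{ia}+r_{ia},
\]
with $r_{ia}\in B$, $q_{ia}\in B[X]$ and $\deg_Xq_{ia}\leq D+E$.
Comparing coefficients of $X$, the conditions
\[
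\sum_{t=1}^m\lambda_tq_{i_ta}=0\qquad(0\leq a\leq s)
\]
become $m-1$ homogeneous linear equations over the integral domain
$B$. They have a solution $\lambda_1,\dots,\lambda_m\in B$, not all
zero. Define
\begin{equation}\label{eq:v}
v=\sum_{t=1}^m\frac{\lambda_t\,\sigma^{i_t}u}{X+h_{i_t}}
=\frac1{X^{E+1}}\sum_{a=0}^s\sum_{t=1}^m
\frac{\lambda_tr_{i_ta}}{X+h_{i_t}}\,e_a.
\end{equation}

If \eqref{eq:cluster} holds, the first expression in \eqref{eq:v}
shows that $v(n)$ is an integer. The $\lambda_t$ and $r_{i_ta}$ are
fixed polynomials in the $h_j$. So the second expression, together
with \eqref{eq:growth} and Lemma \ref{lem-sieve}(i), gives
\[
|v(n)|\leq p_n^{-2}(\log n)^{O(1)}<1
\]
for almost all $n$. For these $n$, \eqref{eq:cluster} forces $v(n)=0$.

It remains to show that $v\neq0$. The polynomials $X+h_{i_t}$ are
pairwise coprime over the field of fractions of $B$. By the Chinese
remainder theorem, $v=0$ would imply that, for each $t$, all
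coordinates of $\lambda_t\sigma^{i_t}u$ are divisible by $X+h_{i_t}$.
Choose $t$ with $\lambda_t\neq0$, and put $i=i_t$. Let $a$ be the
largest index with $x_0\nmid c_a$. By \eqref{eq:power},
\[
c_{ia}=\sigma^ic_a+\sum_{l_b>l_a}\sigma^i(c_b)\,w^{(i)}_{ba}
\equiv\sigma^ic_a\not\equiv0\pmod{x_i}.
\]
As $\lambda_t$ does not involve $X$, the product $\lambda_tc_{ia}$ is
not divisible by $x_i=X+h_i$. Hence $v\neq0$.
\end{proof}

Next we prove two statements about general systems. The first concerns
equations and the second concerns congruences.

\begin{thm}\label{thm-eq}
For a non-degenerate triangular system, every non-zero $u\in M$
satisfies $u(n)\neq0$ for almost all $n$.
\end{thm}

\begin{proof}
Suppose that some non-zero $u=\sum c_be_b$ vanishes on a set $A$ of
positive upper density. Choose such a $u$ for which the largest index
$a$ with $c_a\neq0$ is as small as possible. By Lemma
\ref{lem-sieve}(ii), we have $a>0$, and we may divide by $c_a$ and
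assume $c_a=1$.

By Lemma \ref{lem-pattern}, there is an $i\geq1$ such that the $n$
with $n,n+i\in A$ form a set of positive upper density. The element
$\sigma^iu-u$ vanishes at almost all of these $n$. By
\eqref{eq:power} it involves only $e_0,\dots,e_{a-1}$. The minimality
of $a$ therefore gives $\sigma^iu=u$.

Let $d=l_a$. Comparing the coordinates of level $d$, we find
$\sigma^ic_{a'}=c_{a'}$ whenever $l_{a'}=d$. By Lemma
\ref{lem-const}(i) these $c_{a'}$ are rational, and one of them equals
$1$. For an index $b$ of level $d-1$, comparing the coefficients of
$e_b$ and using \eqref{eq:degree} gives
\[
\sigma^ic_b-c_b+T_i\sum_{l_{a'}=d}c_{a'}w_{a'b}=0.
\]
By Lemma \ref{lem-const}(ii), the sum telescopes for every such $b$.
This contradicts non-degeneracy.
\end{proof}

\begin{thm}\label{thm-cong}
Let $z_0,\dots,z_s$ be a non-degenerate triangular system, and let
$c_0,\dots,c_s\in R_\Z$ be not all divisible by $x_0$. Then, for
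almost all $n$,
\[
\sum_{a=0}^sc_a(n)z_a(n)\not\equiv0\pmod{p_n}.
\]
\end{thm}

\begin{proof}
Put $u=\sum c_ae_a$, and suppose that $p_n\mid u(n)$ on a set of
positive upper density. Take $m$ from Proposition \ref{prop-crt}. By
Lemma \ref{lem-pattern}, there are $i_1<\dots<i_m$ such that
\eqref{eq:cluster} holds on a set of positive upper density. The
proposition then gives a non-zero element of $M$ that vanishes on a
set of positive upper density, contrary to Theorem \ref{thm-eq}.
\end{proof}

The results of the introduction follow by choosing suitable systems.

\begin{proof}[Proof of Theorem \ref{thm-a}]
Assume that $w_1,\dots,w_r$ are independent modulo telescoping. Fix
$d_0$, and consider the monomials
$z_\alpha=S_1^{\alpha_1}\cdots S_r^{\alpha_r}$ with
$|\alpha|=\alpha_1+\dots+\alpha_r\leq d_0$. Give $z_\alpha$ the level
$|\alpha|$. Since $S_j(n+1)=S_j(n)+w_j(n)$, they form a triangular
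system with
\[
w_{\alpha\beta}=\prod_{j=1}^r\binom{\alpha_j}{\beta_j}w_j^{\alpha_j-\beta_j}
\]
if $\beta_j\leq\alpha_j$ for all $j$, and $w_{\alpha\beta}=0$
otherwise. Let $\varepsilon_j$ be the $j$-th unit vector. For
$|\beta|=d-1$ we have
\[
\sum_{|\alpha|=d}\gamma_\alpha w_{\alpha\beta}
=\sum_{j=1}^r(\beta_j+1)\gamma_{\beta+\varepsilon_j}w_j.
\]
If some $\gamma_\alpha\neq0$, this combination is non-trivial for a
suitable $\beta$, and so it does not telescope. Thus the system is
non-degenerate.

A non-zero integer polynomial in the $S_j(n)$ and the $p_{n+j}$
$(j\neq0)$ has the form $\sum c_\alpha(n)z_\alpha(n)$, where the
$c_\alpha$ do not involve $x_0$ and are not all zero. By Theorem
\ref{thm-cong}, it is non-zero modulo $p_n$ for almost all $n$. In
particular it is non-zero in $\A$.

Conversely, suppose that $\sum\gamma_jw_j=\sigma v-v$ with rational
$\gamma_j$, not all zero. Then $\sum\gamma_jS_j(n)=v(n)-v(1)$. Modulo
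$p_n$ we may put $x_0=0$ in $v(n)$, and we obtain a non-trivial
relation among the elements in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-b}]
Take all words of length at most $d_0$, with the length as level. The
recurrence
\begin{equation}\label{eq:word}
Z_{\mathbf jj}(n+1)=Z_{\mathbf jj}(n)+w_j(n)Z_{\mathbf j}(n)
\end{equation}
shows that the $Z_{\mathbf j}$ form a triangular system. For a word
$\mathbf b$ of length $d-1$, the polynomial in the definition of
non-degeneracy is $\sum_j\gamma_{\mathbf bj}w_j$. It is a non-trivial
combination of the $w_j$ for a suitable $\mathbf b$. So the system is
non-degenerate, and Theorem \ref{thm-cong} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-c}]
Form the multiple sums $Z_{\mathbf w}$ for all words $\mathbf w$ with
letters in $W$. Let $\cS'\subseteq\cS$ be the span of the sequences
$c(n)Z_{\mathbf w}(n)$ with $c\in R$. We claim that $\cS'=\cS$. Write
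$\delta u(n)=u(n+1)-u(n)$. By \eqref{eq:word}, $\delta Z_{\mathbf w}$
is either zero or a polynomial weight times the sum attached to a
shorter word.

First we show, by induction on the length of $\mathbf w$, that the
summation of $cZ_{\mathbf w}$ lies in $\cS'$. By \eqref{eq:split}
there are two cases. If $c\in W$, the summation is $Z_{\mathbf wc}$.
If $c=\sigma v-v$, then
\[
cZ_{\mathbf w}=\delta(vZ_{\mathbf w})-(\sigma v)\,\delta Z_{\mathbf w}.
\]
The first term sums to $vZ_{\mathbf w}$ plus a constant, and the
induction hypothesis applies to the second. Next,
\[
\delta(Z_{\mathbf u}Z_{\mathbf w})=Z_{\mathbf u}\,\delta Z_{\mathbf w}
+Z_{\mathbf w}\,\delta Z_{\mathbf u}+\delta Z_{\mathbf u}\,\delta Z_{\mathbf w}.
\]
By induction on the total length of the two words, the right-hand side
lies in $\cS'$. Summing it shows that
$Z_{\mathbf u}Z_{\mathbf w}\in\cS'$. This proves the claim.

Now write $u=\sum c_{\mathbf w}Z_{\mathbf w}$. If $x_0$ divides every
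$c_{\mathbf w}$, then $u(n)=p_nv(n)$ with $v\in\cS$. Otherwise we clear
denominators and apply Theorem \ref{thm-b}, which is possible because
$W$ is independent modulo telescoping. The assertion on the kernel
follows. Finally, two sequences that are non-zero modulo $p_n$ for
almost all $n$ have a product with the same property, so the image has
no zero divisors.
\end{proof}

\section{Congruences involving arbitrary sets of primes}

For a set $\cP$ of primes, let $\pi_\cP(x)$ be the number of its
elements up to $x$. The counting functions of several sets may satisfy
polynomial identities, for instance when one set is the disjoint union
of two others. The first theorem of this section says that, for almost
all primes, such equalities are the only source of congruences. No
regularity of the sets is assumed.

\begin{thm}\label{thm-c}
Let $\cP_1,\dots,\cP_r$ be any sets of primes, and let
$f\in\Z[Y_1,\dots,Y_r]$. For almost all primes $p$, the congruence
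\[
f\big(\pi_{\cP_1}(p),\dots,\pi_{\cP_r}(p)\big)\equiv0\pmod p
\]
holds only if its left-hand side is equal to zero.
\end{thm}

\begin{thm}\label{thm-d}
Let $\cP$ be an infinite set of primes with
$\pi_\cP(x)=o(\pi(x))$. Then $\cl{\pi(p)}$ and $\cl{\pi_\cP(p)}$ are
algebraically independent in $\A$.
\end{thm}

For $r=1$ and an infinite set, the left-hand side in Theorem
\ref{thm-c} vanishes for only finitely many $p$, unless $f=0$. This
gives the following result.

\begin{cor}
For every infinite set $\cP$ of primes, $\cl{\pi_\cP(p)}$ is
transcendental.
\end{cor}

Suppose next that $\pi_{\cP_j}(x)/\pi(x)\to\delta_j$ for each $j$. If
$f$ has degree $d$ and top homogeneous part $f_d$, then
\[
f\big(\pi(x),\pi_{\cP_1}(x),\dots,\pi_{\cP_r}(x)\big)
=\pi(x)^d\big(f_d(1,\delta_1,\dots,\delta_r)+o(1)\big).
\]
So Theorem \ref{thm-c} transfers independence from $\mathbb R$ to $\A$.

\begin{cor}
If the relative densities $\delta_1,\dots,\delta_r$ exist and are
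algebraically independent over $\Q$, then
$\cl{\pi(p)},\cl{\pi_{\cP_1}(p)},\dots,\cl{\pi_{\cP_r}(p)}$ are
algebraically independent in $\A$.
\end{cor}

The supersingular primes of an elliptic curve over $\Q$ without
complex multiplication form an infinite set by Elkies \cite{Elkies},
and a set of relative density zero by Serre \cite{Serre}. Hence
Theorem \ref{thm-d} applies to them.

\begin{cor}
Let $\cP$ be the set of supersingular primes of an elliptic curve over
$\Q$ without complex multiplication. Then $\cl{\pi(p)}$ and
$\cl{\pi_\cP(p)}$ are algebraically independent in $\A$.
\end{cor}

The proof of Theorem \ref{thm-c} uses the following variant of
Proposition \ref{prop-crt}. Let $\mathcal V(b,d)$ be the space of
rational polynomials in $H$ and $V=(V_1,\dots,V_r)$ that have degree
at most $b$ in $H$ and total degree at most $d$ in $V$. Put
$U(n)=(\pi_{\cP_1}(p_n),\dots,\pi_{\cP_r}(p_n))$.

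\begin{prop}\label{prop-int}
Let $f\in\Z[Y_1,\dots,Y_r]$ have degree $d$. Fix integers
$0\leq i_1<\dots<i_m$ and vectors $v_1,\dots,v_m\in\Z^r$, and write
$\eta_t=p_{n+i_t}-p_n$. For almost all $n$, the conditions
\begin{equation}\label{eq:sets}
U(n+i_t)=U(n)+v_t,\qquad p_{n+i_t}\mid f(U(n+i_t))\qquad(1\leq t\leq m)
\end{equation}
imply that there is a $G\in\mathcal V(d+1,d)$ such that
\[
G(\eta_t,v_t)=0,\qquad G(-p_n,v_t)=f(U(n+i_t))\qquad(1\leq t\leq m).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem-sieve}(i), we may assume that $n$ is large and that
all $\eta_t\leq(\log n)^2$. Put $p=p_n$ and $F(V)=f(U(n)+V)$. Under
\eqref{eq:sets}, the numbers $y_t=F(v_t)/(p+\eta_t)$ are integers, and
$F(v_t)\ll p^d$. Expanding $1/(p+\eta_t)$, we get
\[
y_t=F(v_t)\sum_{b=0}^d\frac{(-\eta_t)^b}{p^{b+1}}
+O\big(p^{-2}(\log n)^{2d+2}\big).
\]
The main term is the value at $(\eta_t,v_t)$ of a polynomial in
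$\mathcal V(d,d)$ that does not depend on $t$.

Let $\Lambda$ be the integer matrix with $m$ rows whose $t$-th row
lists the values at $(\eta_t,v_t)$ of the monomials in
$\mathcal V(d,d)$. By Cramer's rule, the left kernel of $\Lambda$ is
spanned by integer vectors $\lambda$ with entries of size
$(\log n)^{O(1)}$. For each of them the main terms cancel in
$\sum_t\lambda_ty_t$. This sum is then an integer of absolute value
less than $1$, so it is zero. Hence the vector $(y_t)$ lies in the
column space of $\Lambda$. In other words, $y_t=Q(\eta_t,v_t)$ for all
$t$, with some $Q\in\mathcal V(d,d)$. The polynomial
\[
G(H,V)=F(V)-(p+H)\,Q(H,V)
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-c}]
Suppose that the set $A$ of those $n$ for which $f(U(n))$ is a
non-zero multiple of $p_n$ has positive upper density. Let $d=\deg f$
and $m=\dim\mathcal V(d+1,d)+2$. Choose $0=i_1<\dots<i_m$ by Lemma
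\ref{lem-pattern}. Each vector $U(n+i_t)-U(n)$ takes only finitely many
values. So there are fixed vectors $v_1,\dots,v_m$ and a set $A'$ of
positive upper density such that, for $n\in A'$, all $n+i_t$ lie in
$A$ and \eqref{eq:sets} holds.

Consider the constructible set $I$ of pairs
\[
\big(G,(\xi_2,\dots,\xi_m)\big)\in
\big(\mathcal V(d+1,d)\otimes\mathbb C\big)\times\mathbb C^{m-1}
\]
such that, for every $t\geq2$, the polynomial $G(H,v_t)$ in $H$ is
non-zero and has $\xi_t$ as a root. The projection of $I$ to the first
factor has finite fibres. Thus $\dim I\leq m-2$, and the projection of
$I$ to $\mathbb C^{m-1}$ lies in a hypersurface $g=0$. The polynomial
$g$ does not depend on $n$.

For almost all $n\in A'$, Proposition \ref{prop-int} gives a polynomial
$G$ with $G(\eta_t,v_t)=0$ and $G(-p_n,v_t)\neq0$ for every $t$. Hence
$g(\eta_2,\dots,\eta_m)=0$. Expand the coefficients of $g$ in a basis
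of their span over $\Q$. This yields a non-zero polynomial $g_0$ with
rational coefficients that vanishes at all integer zeros of $g$. Then
$g_0(h_{i_2},\dots,h_{i_m})$ is a non-zero element of $R$ that vanishes
on a set of positive upper density. This contradicts Lemma
\ref{lem-sieve}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-d}]
Let $f\in\Z[Y_1,Y_2]$ be non-zero, and put $u(n)=\pi_\cP(p_n)$. By
Theorem \ref{thm-c}, it suffices to show that $f(n,u(n))\neq0$ for
almost all $n$. There are only finitely many integers $y$ for which
$f(Y_1,y)$ is the zero polynomial. Since $u(n)\to\infty$, they are
values of $u(n)$ for only finitely many $n$. For any other $y$, the
equation $f(n,y)=0$ has at most $\deg f$ solutions. So the number of
$n\leq N$ with $f(n,u(n))=0$ is at most $(u(N)+1)\deg f+O(1)$, which
is $o(N)$.
\end{proof}

\end{document}
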